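# A short construction of the Coulomb branch action on equivariant symplectic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** González, Mak and Pomerleano constructed an algebra homomorphism from the pure Coulomb branch algebra of a compact connected Lie group $G$ to the equivariant symplectic cohomology of a convex Hamiltonian $G$-manifold with $c_1=0$. We give a simpler proof of their theorem. We treat a loop in $G$ as a connection on a disc and insert the disc into the domain of Floer's equation. The maximum principle then requires only that the slope exceed the total curvature. This condition is gauge invariant, so it holds uniformly over the Borel construction. The homomorphism is a single count of planes, and it is multiplicative because two discs fit inside a larger one. We also recover the application to Coulomb branches with matter.

## 1. Statement and previous work

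Let $(\bar M,\omega)$ be a compact symplectic manifold with convex boundary and $c_1(T\bar M)=0$, and let $M$ be its completion. We may assume that $M$ is connected. Let a compact connected Lie group $G$ act by a *convex* Hamiltonian action. This means that the Liouville form $\theta$ near the boundary is invariant, and that the Reeb periods of $\alpha=\theta|_{\partial\bar M}$ are nowhere dense. A *slope* is a positive number that is not a Reeb period.

Fix closed, simply connected, free $G$-manifolds $EG_1\subset EG_2\subset\cdots$ whose connectivity tends to infinity. For a closed connected subgroup $L\subset G$, consider the principal $G$-bundle $P_n=EG_n\times_LG$ over the oriented manifold $B_n=EG_n/L$. For a $G$-space $Z$ put
$$\hat H^L_d(Z)=\varprojlim_n H_{d+\dim B_n}(P_n\times_GZ;\mathbb C),$$
where the limit is over Gysin maps.

The algebra $\hat H^L_*(\Omega_{poly}G)$ is the colimit of these groups over $G$-stable finite unions $Z$ of Schubert varieties. Each such $Z$ is a compact set of smooth loops with an even-dimensional cell decomposition, so the algebra lies in even degrees. Its product is the cross product, followed by Gysin restriction to the diagonal of $B_n\times B_n$ and multiplication of loops. For $L=G$ it is the pure Coulomb branch algebra $\mathcal C(G;0)$ of [BFM, BFN].

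Equivariant symplectic cohomology is
$$SH^*_L(M)=\varinjlim_a\,\varprojlim_n HF^*(P_n,a). \tag{1}$$
Here $HF^*(P,a)$ is the family Floer cohomology of $P\times_GM$ at slope $a$, defined in §3, and limits are taken degreewise. The order of the limits matters: to define a class, we need one slope that works for every $n$.

**Theorem A.** *Counting twisted Floer planes defines unital algebra homomorphisms*
$$\mathcal S_L:\hat H^L_*(\Omega_{poly}G)\longrightarrow SH^*_L(M).$$
*The target has coefficients in the Novikov field $\Lambda$ over $\mathbb C$. If $\bar M$ is a Liouville domain, one may use $\mathbb C$ instead. Moreover:*

* (a) *The maps $\mathcal S_L$ extend the structure maps $H^*(BL)\to SH_L^*(M)$ and commute with restriction to subgroups.*
* (b) *If a loop $\gamma$ commutes with $L$, then $\mathcal S_L[\gamma]$ is its equivariant Seidel element.*

The case $L=G$ is the main theorem of González, Mak and Pomerleano [GMP, Theorem 1.1]. In §5 we show that our map also satisfies their second theorem, [GMP, Theorem 1.2]. By localization, (a) and (b) determine the map after restricting to a maximal torus and inverting the roots. We make no finer comparison with their construction, since neither theorem requires one.

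**Previous work.** Seidel [Se1] introduced the invariant of a Hamiltonian loop. Savelyev [Sa] extended it to families of loops on closed manifolds, compatibly with the Pontryagin product. Teleman [Te1] proposed the Coulomb branch action, and it was constructed for closed monotone manifolds in [GMP′]. Ritter [Ri] and Liebenschutz-Jones [LJ] treated circle and torus actions on convex manifolds. Chan, Chan and Lam [CCL] give an algebro-geometric counterpart for the quantum cohomology of semiprojective varieties.

The only earlier proof of Theorem A that I know is that of [GMP]. There the loop moves along gradient lines and is absorbed into the Hamiltonian. The slope then varies, and it must be made monotone along every gradient line. That proof uses:

* Floer theory with variable slopes;
* equivariant homotopies of cycles, adapted to Morse–Bott functions;
* reduction to a maximal torus, and Weyl equivariance;
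* Floer-theoretic Künneth and push-forward maps;
* an equivariant geometric homology theory, with a comparison theorem.

**What is new.** The proof below needs none of these steps. The loop sits at the endpoint of a gradient line and changes Floer's equation only in a disc. Every Floer group in the construction has constant slope. The main estimate is Lemma 1, and the main argument is §4.

For Theorem A we import two things. The first is the standard Floer analysis that is already needed to define the ring (1); it is stated in §3. The second is the description of rational homology by bordism, stated in §4. We take definitions, but no results, from [GMP].

The ingredients have precedents. Clutching in families comes from [Se1, Sa], and the relation between curvature and length from [Po]. Lemma 1 is a gauge-invariant form of the usual maximum principle; compare [AS, Ri, CHK].

## 2. Loops as connections on a disc

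On the end $\{r\ge1\}$ of $M$ we have $\theta=r\alpha$, and $G$ preserves both $r$ and $\theta$. Our convention is $\omega(\cdot,X_H)=dH$, so $X_r$ is the Reeb field. Fix an equivariant moment map $\Phi$, so that $\xi\in\mathfrak g$ acts by the vector field $\xi_M=X_{\Phi_\xi}$. Fix an invariant norm on $\mathfrak g$ such that
$$|\alpha(\xi_M)|\le|\xi|\quad\text{on }\partial\bar M.$$

### The maximum principle

Let $(\Sigma,j)$ be a Riemann surface with cylindrical ends, and let $Q\to\Sigma$ be a principal $G$-bundle with a connection. In a local trivialization we write the connection as $d-A$ and put $F_A=dA-\frac12[A,A]$. A gauge transformation $g$ sends $A$ to $gAg^{-1}+dg\,g^{-1}$. The nonnegative 2-form $|F_A|$ is gauge invariant.

Let $K$ be a 1-form on $\Sigma$ with values in functions on the fibres of $Q\times_GM$. Let $J$ be a compatible almost complex structure on these fibres. Floer's equation for a section $u$ is
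$$\nabla u\circ j=J\circ\nabla u,\qquad \nabla u:=du-A_M(u)-X_K(u). \tag{2}$$

Call $(K,J)$ *admissible* if the following conditions hold on some region $\{r\ge r_0\}$.

* We have $\theta\circ J=c\,dr$ for a positive function $c$ on $\Sigma$.
* Up to a 1-form pulled back from $\Sigma$, we have $K=r\beta$, where $\beta\in\Omega^1(\Sigma)$ satisfies
$$d\beta+|F_A|\le0. \tag{3}$$

**Lemma 1.** *For admissible data, a solution of (2) that converges at the ends to loops in $\{r<r_0\}$ stays in $\{r\le r_0\}$.*

*Proof.* Put $\rho=r\circ u$ and work where $\rho\ge r_0$. Both $A_M$ and $X_K$ preserve $r$, so $d\rho=dr(\nabla u)$. By (2),
$$-c\,d\rho\circ j=\theta(\nabla u)=u^*\theta-\rho\,\alpha(A_M(u))-\rho\beta .$$
Differentiate at a point, in a gauge where $A$ vanishes at that point. There $dA=F_A$, and
$$u^*\omega-d\rho\wedge\beta=\omega(\nabla_su,\nabla_tu)\,ds\wedge dt=:\tfrac12|\nabla u|^2$$
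in holomorphic coordinates $s+it$. Hence, by (3),
$$-d(c\,d\rho\circ j)=\tfrac12|\nabla u|^2-\rho\,\big(d\beta+\alpha((F_A)_M)\big)\ \ge\ \tfrac12|\nabla u|^2\ \ge\ 0. \tag{4}$$
Thus $\operatorname{div}(c\operatorname{grad}\rho)\ge0$ on the relatively compact open set $\{\rho>r_0\}$. By the maximum principle, this set is empty. ∎

### Plugs

Let $D$ be the closed unit disc, with coordinate $w=e^{-2\pi(s+it)}$. Its *collar* is $\{|w|\ge\frac12\}$ and its *core* is $\{|w|<\frac12\}$. A *plug* is a pair $p=(\gamma,A)$, where $\gamma$ is a smooth based loop in $G$ and $A\in\Omega^1(D,\mathfrak g)$ equals $\dot\gamma\gamma^{-1}dt$ on the collar.

Given an oriented embedding $D\subset\Sigma$, we can *insert* $p$ into the trivial flat bundle. A section of the resulting $M$-bundle consists of a map $u_{out}$ defined off the core and a map $u_{in}$ defined on $D$, with
$$u_{in}=\gamma(t)\,u_{out}\quad\text{on the collar}.$$
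The connection form is $0$ for $u_{out}$ and $A$ for $u_{in}$.

Let $\mathcal A$ be the space of plugs with the $C^\infty$ topology. The group $G$ acts on it by conjugation. The total curvature
$$\|p\|=\int_D|F_A|$$
is continuous and invariant. Write $\mathcal A_{<a}=\{p:\|p\|<a\}$. Note that the plugs with a given loop form a convex set.

Fix a monotone function $\chi(|w|)$ that is $0$ near the origin and $1$ on the collar. Then
$$\sigma(\gamma)=(\gamma,\ \chi\,\dot\gamma\gamma^{-1}dt)$$
defines a continuous equivariant map $\sigma:\Omega G\to\mathcal A$. The number $\|\sigma(\gamma)\|$ is the length of $\gamma$.

Fix disjoint round discs $D_1,D_2$ in the core of $D$, each identified with $D$ by an affine map.

**Lemma 2.** *There is a smooth equivariant product $*:\mathcal A\times\mathcal A\to\mathcal A$ with the following properties. The loop of $p_1*p_2$ is $\gamma_1\gamma_2$, and $\|p_1*p_2\|=\|p_1\|+\|p_2\|$. Inserting $p_1*p_2$ in $D$ gives the same bundle with connection as inserting $p_1$ in $D_1$ and $p_2$ in $D_2$.*

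*Proof.* On the annulus $D\setminus\operatorname{core}(D_i)$, choose a smooth map $t_i$ to $\mathbb R/\mathbb Z$ that equals the coordinate $t$ on the collars of $D$ and of $D_i$, and equals $0$ on the other small disc. This is possible because the two winding numbers agree.

Off the two small cores put $g=\gamma_1(t_1)\gamma_2(t_2)$. Since the loops are based, $g=\gamma_i(t)$ on the collar of $D_i$. On the collar of $D$ we have $g=\gamma_1(t)\gamma_2(t)$.

Define $A$ to be $A_i$ on $D_i$, and $dg\,g^{-1}$ wherever $g$ is defined. The definitions agree on the overlaps, and $A$ is flat outside $D_1\cup D_2$. Set $p_1*p_2=(\gamma_1\gamma_2,A)$. The isomorphism of bundles takes $u_{in}$ to be $g\,u_{out}$ where $g$ is defined, and $u_{in,i}$ on $D_i$. ∎

## 3. Floer operations

We recall the definition of the ring (1), allowing plugs in the operations. Without plugs, this is the constant-slope case of the definitions in [GMP, §§2–3], which follow [Hu, SS].

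### The groups

Let $P\to B$ be a principal $G$-bundle over a closed oriented manifold. A *Floer datum of slope $a$* consists of a Morse–Smale gradient field on $B$, a connection on $P$, and pairs $(H_{b,t},J_{b,t})$, $t\in S^1$, on the fibres of $P\times_GM$. We require the following.

* For large $r$ we have $H_{b,t}=ar+\text{const}$, and $\theta\circ J_{b,t}$ is a positive constant multiple of $dr$.
* Near each critical point, the connection is flat, $(H,J)$ is parallel, and $H$ is nondegenerate.
* The moduli spaces defining the differential are regular, in the sense recalled below.

The complex $CF^*(P,a)$ is generated by pairs $\mathbf x=(b,x)$, where $b$ is a critical point and $x$ is a 1-periodic orbit of $H_b$. A trivialization of the canonical bundle gives the grading. The differential counts pairs $(\tau,u)$ modulo translation. Here $\tau$ is a negative gradient line, and $u$ solves Floer's equation for $(H_{\tau(s),t},J_{\tau(s),t})$ after parallel transport along $\tau$.

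(In [GMP], generators must also sweep out zero area under loops $g$ in $G$. This is automatic, because the area form on the torus $g(\lambda)x(t)$ is a $t$-derivative of a component of $\Phi$.)

### Diagrams

A *cycle over $B$* is a closed oriented manifold $Y$, with $\dim Y-\dim B$ even, together with a smooth map $Y\to P\times_G\mathcal A$. Write $h:Y\to B$ for the projection, and $\|Y\|$ for the maximum of the total curvature on $Y$.

A *diagram* consists of the following data.

1. A metric tree with one outgoing edge $(-\infty,0]$, with $k\ge0$ incoming edges $[0,\infty)$, and possibly with finite edges. The infinite edges carry Floer data, of slopes $a_0$ (outgoing) and $a_1,\dots,a_k$.
2. On each edge, an $s$-dependent vector field on $B$ and connection on $P$. Far along an infinite edge, these are the negative gradient and the connection of its Floer datum.
3. A Riemann sphere $\Sigma$ with one negative and $k$ positive cylindrical ends, matching the infinite edges.
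4. For each univalent vertex, or *leaf*, $v_l$, a cycle $Y_l$ and an embedded disc in $\Sigma$. The discs are disjoint.

We require
$$\sum_l\|Y_l\|<a_0-(a_1+\dots+a_k), \tag{5}$$
with equality allowed when there are no leaves. We also allow the base to change at a vertex. Given $f:B'\to B$, the edges on the outgoing side then lie in $B'$ and use the bundle $f^*P$, and continuity at the vertex is understood through $f$.

A *configuration* is a continuous map $\tau$ from the tree to the base that follows the vector fields, together with points $y_l\in Y_l$ such that $h(y_l)=\tau(v_l)$. It is determined by the points $y_l$ and the endpoint $\tau(0)$ of the outgoing edge. These parameters range over a compact set.

Parallel transport identifies all the fibres of $P$ along the tree with one $G$-torsor $P_\tau$. Let $Q$ be the flat bundle $\Sigma\times P_\tau$ with the plug of $y_l$ inserted in the $l$-th disc. **All the curvature of $Q$ comes from the plugs.** The curvature of $P$ never enters.

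Choose admissible pairs $(K,J)$ on these bundles, depending smoothly on the configuration and with a common $r_0$. Far along each end we require $(K,J)=(H_{\tau(s),t}\,dt,J_{\tau(s),t})$.

Such choices exist. For one configuration, (5) gives a compactly supported 2-form $\varpi\ge0$ on $\Sigma$ that exceeds $|F_A|$ on the discs and has integral $a_0-\sum_{i\ge1}a_i$. Since $H^2_c(\Sigma)=\mathbb R$, there is a 1-form $\beta$ with $d\beta=-\varpi$ that equals $a_i\,dt$ far along the ends. It satisfies (3) for all nearby configurations too. The conditions on $K$ are convex, and the allowed $J$ form a contractible space. So the local choices can be patched, also over a family of diagrams with prescribed choices at its boundary.

A *solution* is a configuration together with a solution $u$ of (2), asymptotic to generators $\mathbf x_0,\dots,\mathbf x_k$. Its topological energy is
$$\mathcal E(u)=\int_\Sigma u^*(\omega-d\Phi_A-dK).$$
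Here $\omega-d\Phi_A$ is the minimal coupling form, which is gauge invariant because $\Phi$ is equivariant. Without plugs, $\mathcal E$ is the usual topological energy. We count isolated solutions with weight $\pm q^{\mathcal E(u)}\in\Lambda$.

**Proposition 3.**

1. *For generic choices, a diagram defines a chain map from the tensor product of its input complexes to its output complex.*
2. *The map on cohomology is unchanged by deformations that fix the Floer data and preserve (5). The cycles may vary through bordisms. Finite edges may shrink to length zero, provided the cycles and base maps that then meet are transverse.*
3. *Gluing the output of one diagram to an input of another composes the maps on cohomology.*

*Proof.* We use the following standard facts about finite-dimensional families of Floer equations with nondegenerate ends. They apply when $c_1=0$ and the solutions stay in a compact set.

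* *Transversality* [HS; MS, Ch. 8]. Generic data are *regular*: the moduli spaces are cut out transversely, and solutions in spaces of dimension at most one avoid the nonconstant holomorphic spheres in the fibres. Regular data on the boundary of a family may be kept fixed.
* *Compactness and gluing* [HS]. For regular data and bounded energy, the zero-dimensional spaces are finite. The one-dimensional spaces are compactified by once-broken solutions, each occurring once. For the version coupled to Morse flow lines and trees, see [SS], [Se2, §4] and [BC].
* *Orientations* [FH, Ab]. Determinant lines are oriented by the orientation lines of the asymptotic orbits, continuously in families and compatibly with gluing.

We check that they apply. Near a given configuration, the bundles $Q$ can be identified with one another. So (2) is a finite-dimensional family of ordinary Floer equations for sections of a Hamiltonian fibration. The plugs lie in compact discs and vary in compact families. Hence breaking and gluing occur only on ends and necks, where there are no plugs.

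*Confinement.* Lemma 1 confines all solutions to $\{r\le r_0\}$. This includes those defining the differential, for which $A=0$ and $\beta=a\,dt$.

*Perturbations.* Generic vector fields make the spaces of configurations transverse. We then perturb $K$ inside $\{r<r_0\}$, over an annulus in the outgoing end on which $\beta=a_0\,dt$. This preserves admissibility. Every solution meets the perturbation region: otherwise $\rho=r_0$ on the annulus, so $\nabla u=0$ there by (4), and $a_0$ would be a Reeb period.

*Energy.* Put $\mathcal K=\Phi_A+K$. Expanding $\omega(\nabla_su,\nabla_tu)$ gives
$$\int_\Sigma\tfrac12|\nabla u|^2=\mathcal E(u)+\int_\Sigma\big(\partial_s\mathcal K_t-\partial_t\mathcal K_s+\omega(X_{\mathcal K_s},X_{\mathcal K_t})\big)(u)\,ds\wedge dt .$$
The last integrand is bounded on $\{r\le r_0\}$. On ends and necks it vanishes while $\tau(s)$ is near a critical point, and gradient lines spend a uniformly bounded time elsewhere. So a bound on $\mathcal E$ bounds the energy.

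The function $\mathcal E$ is additive under breaking. It is also locally constant on each moduli space. Indeed, along a path of solutions, extend the connections over $[0,1]\times\Sigma$, trivially in the limiting fibres. Then apply Stokes' theorem to the closed form $\omega-d\Phi_A-dK$.

*Signs.* Orient the spaces of configurations using the Morse orientation lines and the virtual bundles $TY_l-h^*TB$. These bundles have even rank, so they introduce no new signs.

The three assertions now follow by counting boundary points of one-dimensional moduli spaces. For (1) we use the diagram itself, and for (2) the deformation or bordism. For (3) we use the glued diagrams, letting the common length of the new edge and neck tend to infinity. Both (3) and (5), as inequalities on the data, are preserved by gluing. ∎

If $\bar M$ is a Liouville domain, average $\theta$ to make it invariant everywhere, and take $\Phi_\xi=\theta(\xi_M)$. Then $\theta-\Phi_A-K$ is a gauge-invariant primitive of $\omega-d\Phi_A-dK$. So $\mathcal E$ depends only on the generators, all counts are finite, and we may set $q=1$.

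### The ring

Diagrams with one vertex and no leaves define the continuation maps and pull-backs $f^*$ (for $k=1$), and the product (for $k=2$ and $a_0>a_1+a_2$). The unit is given by a half-line whose leaf carries the trivial cycle $Y=B$, $\gamma=1$, $A=0$. A translation-invariant cylinder gives the identity.

Functoriality, compatibility with products, associativity and unitality all follow from Proposition 3. In each case, gluing and shrinking the finite edges turns both sides into the same diagram. Thus $HF^*(P,a)$ is independent of the Floer datum, and (1) is a unital algebra.

## 4. Proof of Theorem A

For $P\to B$ and a slope $a$, put
$$\mathbb H_a(P)=\bigoplus_{d\ \mathrm{even}}H_{d+\dim B}(P\times_G\mathcal A_{<a};\mathbb C).$$

We use the theorem of Thom and Conner–Floyd [CF, Ch. II] that, for every space $X$, the fundamental class gives an isomorphism
$$MSO_*(X)\otimes_{MSO_*}\mathbb C\ \cong\ H_*(X;\mathbb C).$$
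The ring $MSO_*\otimes\mathbb C$ lies in degrees divisible by four. Since $\mathcal A_{<a}$ is open in $\mathcal A$, maps and bordisms into $P\times_G\mathcal A_{<a}$ can be smoothed. Therefore $\mathbb H_a(P)$ is spanned by the cycles with $\|Y\|<a$, subject only to these relations:

* disjoint union is addition;
* bordant cycles are equal;
* $[Y\times N]=0$ if $N$ is closed and oriented with $\dim N\in4\mathbb Z_{>0}$, and the map factors through $Y$.

Gysin maps are given by transverse fibre products. Transversality can be arranged by a homotopy, because $P\times_G\mathcal A_{<a}\to B$ is a fibre bundle. So for $f:B'\to B$ we have
$$f^![Y]=[B'\times_BY].$$
Likewise, the cross product, followed by Gysin restriction to the diagonal and the map $*$, is
$$[Y_1]*[Y_2]=[Y_1\times_BY_2],$$
where the point $(y_1,y_2)$ carries the product of the two plugs.

**Definition.** For a cycle with $\|Y\|<a$, let $S_a(Y)\in HF^*(P,a)$ be the class of the diagram with tree $(-\infty,0]$, surface $\Sigma=\mathbb C\supset D$, and cycle $Y$ at the leaf.

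Explicitly, $S_a(Y)$ counts triples consisting of a point $y\in Y$, a half flow line ending at $h(y)$, and a Floer plane twisted by the plug of $y$. For connected $Y$, the index formula gives it degree $2I-(\dim Y-\dim B)$, where $I$ is the Maslov index of its loops.

**Proposition 4.** *This defines a linear map $S_a:\mathbb H_a(P)\to HF^*(P,a)$. For $a\le a'$, the pull-back $f^*:HF^*(P,a)\to HF^*(f^*P,a')$ satisfies*
$$f^*S_a(\zeta)=S_{a'}(f^!\zeta). \tag{6}$$
*For $a_0>a_1+a_2$, we have*
$$S_{a_1}(\zeta_1)\cdot S_{a_2}(\zeta_2)=S_{a_0}(\zeta_1*\zeta_2). \tag{7}$$

*Proof.* The count is additive, and it is bordism invariant by Proposition 3(2). For $Y\times N$, use regular data pulled back from $Y$. Each moduli space is then the product of $N$ with a regular moduli space for $Y$. It has no isolated points, so $S_a(Y\times N)=0$. Thus $S_a$ is well defined on $\mathbb H_a(P)$.

For (6), take $Y$ transverse to $f$ and glue its diagram to the pull-back diagram. The result is a plane with one plug. Its tree is a half-line in $B'$, followed by a finite edge in $B$ that ends at $h(y)$. Shrink this edge to length zero. The incidence condition becomes $f(\tau(0))=h(y)$, so we obtain the diagram of $B'\times_BY$.

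For (7), take $Y_1$ and $Y_2$ transverse over $B$, and glue their diagrams to the two inputs of the product. The result is a plane with two plugs. Its tree has two finite edges, ending at $h(y_1)$ and $h(y_2)$. Move the two discs to $D_1,D_2\subset D$, and shrink both edges to length zero. The total curvature does not change, so (5) holds throughout. The incidence condition becomes $\tau(0)=h(y_1)=h(y_2)$. By Lemma 2, this is the diagram of $Y_1\times_BY_2$. ∎

**Construction of $\mathcal S_L$.** Apply (6) to the inclusions $B_n\subset B_{n+1}$, with $a'=a$. In the inverse limit we obtain maps
$$S_a:\hat H^L_{\mathrm{even}}(\mathcal A_{<a})\longrightarrow\varprojlim_nHF^*(P_n,a).$$
(We take the limits separately for each homotopy class of loops, so that degrees are fixed. Only finitely many classes occur in any compact set.) By (6) with $f=\mathrm{id}$, these maps commute with increasing $a$.

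Let $\zeta\in\hat H^L_*(Z)$, where $Z$ is a $G$-stable finite union of Schubert varieties. Choose a slope $a$ larger than the length of every loop in $Z$. Then $\sigma(Z)\subset\mathcal A_{<a}$, and we define
$$\mathcal S_L(\zeta)=S_a(\sigma_*\zeta)\in SH^*_L(M).$$
This is unchanged when $a$ or $Z$ is enlarged.

**Multiplicativity.** Let $\zeta_i\in\hat H^L_*(Z_i)$ for $i=1,2$. Consider the two equivariant maps $Z_1\times Z_2\to\mathcal A$ given by
$$\sigma(\gamma_1)*\sigma(\gamma_2)\qquad\text{and}\qquad\sigma(\gamma_1\gamma_2).$$
Both plugs have loop $\gamma_1\gamma_2$. Linear interpolation of their connection forms is therefore an equivariant homotopy between the two maps. Its image is compact, so it lies in $\mathcal A_{<a_0}$ for large $a_0$. For such $a_0$, (7) and the homotopy invariance of $\hat H^L_*$ give
$$\mathcal S_L(\zeta_1)\,\mathcal S_L(\zeta_2)=S_{a_0}(\sigma_*\zeta_1*\sigma_*\zeta_2)=S_{a_0}(\sigma_*(\zeta_1\zeta_2))=\mathcal S_L(\zeta_1\zeta_2).$$

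**The unit and property (a).** The plug of the constant loop is trivial. So on $\hat H^L_*(\{1\})=H^{-*}(BL)$ we count untwisted planes whose flow line ends on a given cycle in $B_n$. This is the structure map, and it sends $1$ to the unit. Compatibility with a subgroup $L'\subset L$ is (6) for the maps $EG_n/L'\to EG_n/L$.

**Property (b).** Choose Floer data whose connection comes from an $L$-connection on $EG_n$. Then $\gamma$ acts on the fibres and commutes with parallel transport. Put
$$H^\gamma_t=H_t\circ\gamma(t)^{-1}+\Phi_{\dot\gamma\gamma^{-1}},\qquad J^\gamma_t=\gamma(t)_*J_t.$$
Seidel's substitution $x\mapsto\gamma^{-1}x$ identifies the complex of $(H^\gamma,J^\gamma)$ with that of $(H,J)$. The Seidel element is the image of the unit under this identification, for large slope. That unit counts untwisted planes asymptotic to orbits of $H^\gamma$.

The class $[\gamma]$ is represented by $Y=B_n$ with the constant plug $\sigma(\gamma)$. Extend $u_{in}$ over the whole plane by $u_{in}=\gamma u_{out}$. This turns the solutions counted by $S_a(Y)$ into exactly those untwisted planes, with the same energies. Theorem A is proved. ∎

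## 5. Coulomb branches with matter

Let $V$ be a unitary representation of $G$, and let $\tilde G=G\times S^1$, with $S^1$ acting by scalars. Let $T\subset G$ be a maximal torus with Weyl group $W$. Put
$$\mathsf R=H^*(B\tilde G;\mathbb C)=\mathbb C[\mathfrak t_{\mathbb C}]^W[\mu],\qquad e=e(V)=\prod_\nu(\mu+\nu),$$
where $\nu$ runs over the weights of $V$ with multiplicity.

Let $\mathcal C^\circ=\hat H_*^{\tilde G}(\Omega_{poly}G)=\mathcal C(G;0)[\mu]$. Its spectrum is a group scheme over $\operatorname{Spec}\mathsf R$ [BFM]. Away from the root hyperplanes, localization identifies it with $(T^\vee_{\mathbb C}\times\mathfrak t_{\mathbb C}\times\mathbb C)/W$. Under this identification, the class $z^\lambda$ of a cocharacter $\lambda$ of $T$ becomes the corresponding character of $T^\vee_{\mathbb C}$.

The *Euler Lagrangian* $\epsilon_V$ is the closure, over $\{e\ne0\}$, of the section
$$z^\lambda=\prod_\nu(\mu+\nu)^{\langle\nu,\lambda\rangle}. \tag{8}$$
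As in [GMP], we use Teleman's description [Te2, Theorem 1] of the Coulomb branch algebra $\mathcal C^\circ(G;V\oplus V^\vee)$. It is the subring of functions in $\mathcal C^\circ$ that remain regular after translation by $\epsilon_V$.

Theorem A for the unit ball of $V$ gives $\mathcal S:\mathcal C^\circ\to SH^*_{\tilde G}(V;\mathbb C)$.

**Theorem B** ([GMP, Theorem 1.2]).

1. *There are algebra isomorphisms $SH^*_{\tilde G}(V;\mathbb C)\cong\mathsf R[e^{-1}]\cong\Gamma(\mathcal O_{\epsilon_V})$, under which $\mathcal S$ is restriction to $\epsilon_V$.*
2. *On $\mathcal C^\circ(G;V\oplus V^\vee)$, the map $\mathcal S$ factors through the acceleration map $H^*_{\tilde G}(V)\to SH^*_{\tilde G}(V;\mathbb C)$.*

The proof realizes Teleman's interpretation of $\epsilon_V$ as the Euler class of an index bundle [Te2].

*Proof.* Here $r=|z|^2$, the Reeb periods are the multiples of $\pi$, and $\theta\circ i=\frac14dr$. Use $H=ar$ and $J=i$ in every fibre, and put $m=\lfloor a/\pi\rfloor$. The only orbit is the origin, which we call $x_m$ and give its complex orientation. Over any gradient line, the Floer operator is linear, translation invariant and invertible. So the datum is regular, and
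$$HF^*(P,a)=H^*(B)\,x_m.$$

*Step 1: the counts are Euler classes.* Consider a one-vertex diagram. Let $Y$ be its cycle or, if there is no leaf, the base of its outgoing edge. A configuration determines a point $y\in Y$. Take $J=i$ and $K=r\beta$ on all of $V$. Then (2) reads $\bar\partial_yu=0$, for a complex-linear Fredholm operator depending only on $y$.

A nonzero solution could be rescaled to contradict Lemma 1. So $\bar\partial_y$ is injective, and the cokernels form a complex vector bundle $O\to Y$. We claim that the diagram counts the configurations for which $y$ is a zero of a generic section of $O$.

Identify $O$ with a bundle of compactly supported $(0,1)$-forms complementary to the image of $\bar\partial_y$, and let $\phi_y$ be the section. Add to $K$ the term $\delta\,\omega(\cdot,\phi_y)$, cut off outside the unit ball. Solutions now satisfy $\|\bar\partial_yu\|_{L^p}=O(\delta)$ for a fixed $p>2$. The operators form a compact family of injective Fredholm operators, so $\|u\|_{C^0}=O(\delta)$.

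For small $\delta$ the cutoff is therefore irrelevant, and the equation is $\bar\partial_yu=\delta\phi_y$. It holds exactly when $\phi_y=0$ and $u=0$. These solutions are regular and have the signs of the zeros of $\phi$. This proves the claim.

*Step 2: the ring.* Without plugs, $\bar\partial_y$ is a scalar operator tensored with $V$. On an end of slope $a$, the scalar solutions are spanned by $e^{2\pi N(s+it)-2as}$ with $N\in\mathbb Z$. These decay for $N\le m$ at a positive end, and for $N\ge m+1$ at the negative end.

So the scalar operator has the index of a line bundle on $\mathbb P^1$ of degree $\sum_{i\ge1}m_i-m_0-1$. Hence $O$ is a sum of $m_0-\sum_{i\ge1}m_i$ copies of $P\times_{\tilde G}V$. By Step 1, each operation is the ordinary pull-back or cup product, multiplied by $e^{m_0-\sum_{i\ge1}m_i}$.

It follows that $\varprojlim_nHF^*(P_n,a)=\mathsf R\,x_m$, and that $x_m\mapsto e^{-m}$ is a ring isomorphism $SH^*_{\tilde G}(V;\mathbb C)\cong\mathsf R[e^{-1}]$. The acceleration map comes from $m=0$, so it is the inclusion of $\mathsf R$.

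*Step 3: the homomorphism.* Given $Z$, take $a$ so large that one $\beta$ satisfies (3), strictly on $D$, for all plugs in $\sigma(Z)$. Then $O$ is an equivariant vector bundle over an invariant neighbourhood of $\sigma(Z)$, and we may take our smoothed cycles in this neighbourhood. By Step 1,
$$\mathcal S(\zeta)=e^{-m}\int_\zeta e(\sigma^*O),\qquad\zeta\in\hat H^{\tilde G}_*(Z). \tag{9}$$

The right side is $\mathsf R$-linear and commutes with restriction to $T\times S^1$. By localization, it is determined by its values on the classes $z^\lambda$. At the plug $\sigma(\lambda)$, the operator splits into weight lines. On a line of weight $\nu$, the substitution $u_{in}=\lambda u_{out}$ removes the plug and changes the slope from $a$ to $a+\pi\langle\nu,\lambda\rangle$. The cokernel on this line therefore has dimension $m+\langle\nu,\lambda\rangle$. So (9) sends $z^\lambda$ to
$$e^{-m}\prod_\nu(\mu+\nu)^{m+\langle\nu,\lambda\rangle}=\prod_\nu(\mu+\nu)^{\langle\nu,\lambda\rangle}.$$

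Thus the $\mathsf R$-algebra map $\mathcal S:\mathcal C^\circ\to\mathsf R[e^{-1}]$ defines a section over $\{e\ne0\}$ that agrees generically with (8). Its image is reduced, irreducible, and closed over $\{e\neq0\}$, so it equals $\epsilon_V$. This proves the first assertion.

Finally, let $\zeta\in\mathcal C^\circ(G;V\oplus V^\vee)$. Its translate by $\epsilon_V$ is regular. The restriction of this translate to the identity section therefore lies in $\mathsf R$. That restriction is $\zeta|_{\epsilon_V}=\mathcal S(\zeta)$, which proves the second assertion. ∎
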